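# RANK-3 STABLE BUNDLES ON RATIONAL RULED SURFACES WITHOUT WALL-CROSSING

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorems of Li and Qin on the nonemptiness, irreducibility, unirationality and rationality of moduli spaces of rank-3 stable bundles over rational ruled surfaces and the projective plane. It rests on one resolution by line bundles and two explicit examples.

## INTRODUCTION.

In [10], Li and Qin studied rank-3 stable bundles on a rational ruled surface for two values of the first Chern class. For every ample divisor, they decided when the moduli space is nonempty, and showed that it is then irreducible and unirational. Their proof starts from the results of [9] for an ample divisor close to the fiber class. It then crosses the walls in the ample cone one at a time, with dimension estimates for four types of Harder-Narasimhan filtration. The purpose of this paper is to prove the same theorems directly.

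There are two ideas. First, up to a dual and a twist, the generic bundle in *every* component of the moduli space is the cokernel of a map between the *same* two sums of line bundles. So an open subset of one vector space dominates the moduli space, which gives irreducibility and unirationality together. Second, a rank-3 bundle can only be destabilized by a map from or to a line bundle, and that line bundle is determined by its degrees on a fiber and on the minimal section. By prescribing the restrictions to these two curves, we write down bundles whose stability is checked in a few lines, for all the relevant ample divisors at once.

To state the theorems, let $\pi:X\to\mathbb P^1$ be a rational ruled surface over $\mathbb C$, with fiber $f$ and minimal section $\sigma$, and put $e=-\sigma^2$. For an ample divisor $L=x\sigma+yf$, put $r_L=y/x$. Write $\mathfrak M_L(3;c_1,c_2)$ for the moduli space of rank-3 bundles with Chern classes $c_1,c_2$ which are $L$-stable in the sense of Mumford and Takemoto.

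**Theorem A.** *For every ample $L$, the space $\mathfrak M_L(3;0,c_2)$ is nonempty exactly when $c_2\ge3$. It is then a smooth irreducible unirational variety of dimension $6c_2-8$, whose birational type does not depend on $L$.*

**Theorem B.** *Put $p=\lfloor c_2/2\rfloor$ and $q=c_2-p$. The space $\mathfrak M_L(3;\sigma+f,c_2)$ is nonempty exactly when*
$$c_2\ge2\qquad\text{and}\qquad \frac1{3p-1}<r_L<e+3p-1 .$$
*It is then a smooth irreducible rational variety of dimension $6c_2+2e-12$, and its generic member is an extension*
$$0\to\mathcal O_X(\sigma+(1-c_2)f)\to V\to\mathcal O_X(pf)\oplus\mathcal O_X(qf)\to0 .$$

Here $3p-1$ equals $(3c_2-2)/2$ for even $c_2$ and $(3c_2-5)/2$ for odd $c_2$, so these are the bounds in [10].

**Theorem C.** *Let $H$ be a line in $\mathbb P^2$. For $c_2\ge3$, the space $\mathfrak M_H(3;0,c_2)$ is a nonempty smooth irreducible unirational variety of dimension $6c_2-8$. For $c_2\ge2$, the space $\mathfrak M_H(3;H,c_2)$ is a nonempty smooth irreducible rational variety of dimension $6c_2-10$.*

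The closest earlier argument is due to Walter [13], who followed a method of Ellingsrud and Strømme and obtained irreducibility and unirationality in much greater generality. Subsection 1.2 reproves the opening steps of his argument. Walter goes on to use the deformation theory of filtered sheaves, a dominant morphism of stacks, and the irreducibility of the stacks of coherent sheaves on a curve. We replace these by the horseshoe lemma. Similar resolutions by line bundles were found by Coskun and Huizenga [2], who use Walter's theorem to show that the generic sheaf has one. Here the resolution comes first and irreducibility follows.

For nonemptiness, Coskun and Huizenga [3] give an algorithm in all ranks, based on generic Harder-Narasimhan filtrations, and Drezet and Le Potier [5] give the answer on $\mathbb P^2$. The examples of section 2 make both unnecessary for Theorems A, B and C. Their general shapes, an elementary transformation along fibers and the extension in Theorem B, come from [9] and [10]. What we add is the explicit choice and the direct check of stability. In [10], rationality is asserted only for odd $c_2$. Our argument does not see the parity, but we claim no priority for the even case; more general rationality results are in [4, 6, 11, 14].

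Apart from textbook material, we use only the basic properties of moduli spaces listed in subsection 1.1. Section 1 proves irreducibility, unirationality and a necessary condition for nonemptiness. Section 2 constructs the examples. Section 3 deduces the three theorems.

## 1. Irreducibility and unirationality.

In this section, we describe the generic bundle in an arbitrary component of the moduli space. The two first Chern classes are treated together.

### 1.1. Notation and standard facts.

Choose a section $\tau\sim\sigma+ef$ disjoint from $\sigma$. Let $s$ and $t$ be sections of $\mathcal O_X(\sigma)$ and $\mathcal O_X(\tau)$ defining these two curves. They restrict to homogeneous coordinates on each fiber. We have $K_X=-\sigma-\tau-2f$ and $\pi_*\mathcal O_X(\tau)=\mathcal O\oplus\mathcal O(e)$.

Stability depends only on the ray of $L$, so we take $L=\sigma+rf$, where $r=r_L$ is a rational number greater than $e$. Let $a\in\{0,1\}$, and put
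$$n=c_2,\qquad c_1=a(\sigma+f),\qquad \mathfrak M=\mathfrak M_L(3;c_1,n),\qquad \mu=\frac{c_1\cdot L}{3}=\frac{a(r+1-e)}3 .$$

The following facts hold on any smooth projective surface (see [7]). Stability is an open condition in families. The moduli space of stable bundles is quasi-projective. Étale locally it carries a universal family, whose Kodaira-Spencer map identifies the tangent space at $V$ with $\operatorname{Ext}^1(V,V)$. It is smooth at $V$ if $\operatorname{Ext}^2(V,V)=0$.

**Lemma 1.1.** (i) *If $\mathfrak M$ is nonempty, it is smooth of pure dimension $6n-2c_1^2-8$.*

(ii) *For $V\in\mathfrak M$ and every fiber $f$, the restriction $H^1(X,\mathcal End\,V)\to H^1(f,\mathcal End\,V|_f)$ is surjective.*

*Proof.* Let $D=0$ or $f$. Then $(K_X+D)\cdot L<0$, so Serre duality and stability give
$$\operatorname{Ext}^2(V,V(-D))\cong\operatorname{Hom}(V,V(K_X+D))^*=0 .$$
The case $D=f$ gives (ii). The case $D=0$ gives (i), since $1-\chi(\mathcal End\,V)=6n-2c_1^2-8$ by Riemann-Roch. $\square$

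### 1.2. Restriction to the fibers.

A coherent sheaf $G$ on $\mathbb P^1$ with $H^1(G(-1))=0$ has a canonical resolution
$$0\to H^0(G(-1))\otimes\mathcal O(-1)\to H^0(G)\otimes\mathcal O\to G\to0. \tag{1.2}$$
To get it, tensor $0\to\mathcal O(-1,-1)\to\mathcal O\to\mathcal O_\Delta\to0$ on $\mathbb P^1\times\mathbb P^1$ with the pull-back of $G$ from the first factor, and push forward to the second [1]. The next lemma is classical (compare [8]).

**Lemma 1.3.** *Let $\{G_z\}$ be a family of bundles on $\mathbb P^1$ over a smooth variety $S$, with surjective Kodaira-Spencer maps. For any bundle $G$, the set $\{z\in S\mid G_z\cong G\}$ is either empty or locally closed of codimension $h^1(\mathcal End\,G)$.*

*Proof.* The question is local on $S$. After twisting the family and shrinking $S$, (1.2) presents $G_z$ as the cokernel of $\phi(z)$ for a morphism $\phi:S\to\operatorname{Hom}(P,Q)$, where $P=\mathcal O(-1)^k$ and $Q=\mathcal O^l$. Since (1.2) is canonical, the set in question is the preimage of one orbit of $\mathrm{GL}_k\times\mathrm{GL}_l$.

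Let $\phi(z)$ be a point of this orbit. The tangent space to the orbit there is $\phi(z)\operatorname{End}(P)+\operatorname{End}(Q)\phi(z)$. The groups $\operatorname{Ext}^1(P,P)$, $\operatorname{Ext}^1(Q,P)$ and $\operatorname{Ext}^1(Q,G)$ vanish, so
$$\operatorname{Hom}(P,Q)\to\operatorname{Hom}(P,G)\to\operatorname{Ext}^1(G,G)$$
is surjective, and its kernel is this tangent space. Its composite with $d\phi$ is the Kodaira-Spencer map, up to sign. Hence $\phi$ is transverse to the orbit, which has codimension $h^1(\mathcal End\,G)$. $\square$

**Lemma 1.4.** *There is a dense open subset $U\subset\mathfrak M$ such that the dual $E=V^*$ of every $V\in U$ satisfies $\pi_*(E(-\sigma))=0$ and $R^1\pi_*E=0$.*

*Proof.* Fix a fiber $f$ and a splitting type $d_1\ge d_2\ge d_3$ with sum $-a$. By Lemmas 1.1 and 1.3, the bundles for which $E|_f$ has this type form a subset of $\mathfrak M$ of codimension at least $d_1-d_3-1$. Only finitely many types occur.

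If $d_1\ge1$, then $d_3\le-1$ and the codimension is at least one. So $H^0(E|_f(-1))=0$ on a dense open subset of $\mathfrak M$. There the torsion free sheaf $\pi_*(E(-\sigma))$ has rank zero, and hence vanishes.

If $d_3\le-2$, then $d_1\ge1$ and the codimension is at least two. So the closed subset of $\mathfrak M\times\mathbb P^1$ formed by the pairs $(V,f)$ with $H^1(E|_f)\ne0$ has dimension less than $\dim\mathfrak M$. Its image in $\mathfrak M$ is closed and nowhere dense, and $R^1\pi_*E=0$ off this image. $\square$

**Proposition 1.5.** *Let $V\in U$ and $E=V^*$. Put $A=R^1\pi_*(E(-\sigma))$ and $B=\pi_*E$. Then there is an exact sequence*
$$0\to\pi^*B\to E\to(\pi^*A)(-\tau)\to0, \tag{1.6}$$
*and $B$ is a bundle of rank $3-a$ and degree $-n$.*

*Proof.* The diagonal in $X\times_{\mathbb P^1}X$ is the divisor of $s\boxtimes t-t\boxtimes s$, so we have
$$0\to\mathcal O_X(-\sigma)\boxtimes\mathcal O_X(-\tau)\to\mathcal O\to\mathcal O_\Delta\to0 .$$
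Tensor with the pull-back of $E$ from the first factor, and push forward to the second. By flat base change and Lemma 1.4, the long exact sequence is (1.6). The sheaf $B$ is torsion free of rank $\chi(E|_f)=3-a$. By Riemann-Roch, $\chi(B)=\chi(E)=3-a-n$. $\square$

**Corollary 1.7.** *If $\mathfrak M$ is nonempty, then $\lfloor n/(3-a)\rfloor>\mu$.*

*Proof.* Put $k=\lfloor n/(3-a)\rfloor$ and take $V\in U$. Some summand of $B$ has degree at least $-k$. Thus $\mathcal O_X(-kf)$, of slope $-k$, embeds in the stable bundle $E$, of slope $-\mu$. $\square$

### 1.3. A resolution with fixed terms.

The sheaves $A$ and $B$ vary with $V$, but after a large twist the terms of their resolutions (1.2) do not. So there is no need to study how they vary.

**Theorem 1.8.** *If $\mathfrak M$ is nonempty, it is irreducible and unirational.*

*Proof.* For $V\in U$, the Leray spectral sequence gives
$$H^i(B(k))=H^i(E(kf)),\qquad H^i(A(k))=H^{i+1}(E(kf-\sigma)),$$
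and $H^2(E(kf))=H^0(E(kf-\sigma))=0$. Hence $\alpha_k=\chi(A(k))$ and $\beta_k=\chi(B(k))$ are independent of $V$. Moreover, the condition
$$H^1(A(m-1))=H^1(B(m-1))=0$$
defines an open subset of $U$. These subsets increase with $m$ and cover $U$, so we can fix one $m$ for which the condition holds on all of $U$.

Twist (1.6) by $mf$. Applying (1.2) to $B(m)$ and $A(m)$, we resolve the two ends:
$$0\to\mathcal O_X(-f)^{\beta_{m-1}}\to\mathcal O_X^{\beta_m}\to\pi^*(B(m))\to0,$$
$$0\to\mathcal O_X(-\tau-f)^{\alpha_{m-1}}\to\mathcal O_X(-\tau)^{\alpha_m}\to\pi^*(A(m))(-\tau)\to0 .$$
The second surjection lifts to $E(mf)$, because
$$\operatorname{Ext}^1(\mathcal O_X(-\tau),\pi^*(B(m)))=H^1(B(m))\oplus H^1(B(m+e))=0 .$$
So $E(mf)$ is a quotient of the sum of the two middle terms. By the snake lemma, the kernel is an extension of $\mathcal O_X(-\tau-f)^{\alpha_{m-1}}$ by $\mathcal O_X(-f)^{\beta_{m-1}}$. It splits, as $H^1(\mathcal O_X(\tau))=0$. We obtain
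$$0\to\mathcal O_X(-f)^{\beta_{m-1}}\oplus\mathcal O_X(-\tau-f)^{\alpha_{m-1}}\xrightarrow{\ \phi\ }\mathcal O_X^{\beta_m}\oplus\mathcal O_X(-\tau)^{\alpha_m}\to E(mf)\to0 .$$

The source and target of $\phi$ do not depend on $V$. In the vector space of all maps between them, those which are injective at every point and have $L$-stable cokernel form an open subset $T$. The rule $\phi\mapsto(\operatorname{coker}\phi)^*(mf)$ defines a morphism $T\to\mathfrak M$ whose image contains the dense subset $U$. Hence $\mathfrak M$ is irreducible and unirational. $\square$

## 2. Construction of stable bundles.

In this section, we build one bundle for each admissible pair of Chern classes, and test its stability on $\sigma$ and $f$.

### 2.1. A test for stability.

Call a map $\mathcal O_X(D)\to V$ or $V\to\mathcal O_X(D)$ *primitive* if it vanishes at only finitely many points.

**Lemma 2.1.** *Let $V$ be a rank-3 bundle of slope $\mu$.*

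(i) *Suppose that $D\cdot L<\mu$ for every primitive map $\mathcal O_X(D)\to V$, and $D\cdot L>\mu$ for every primitive map $V\to\mathcal O_X(D)$. Then $V$ is $L$-stable.*

(ii) *Let $V$ have splitting type $d_1\ge d_2\ge d_3$ on a smooth rational curve $C$. Then $D\cdot C\le d_1$ for every primitive map $\mathcal O_X(D)\to V$, and $D\cdot C\ge d_3$ for every primitive map $V\to\mathcal O_X(D)$.*

*Proof.* (i) It suffices to test saturated subsheaves. One of rank 1 is a line bundle, and its inclusion is primitive. One of rank 2 has quotient $I_Z(D)$ with $Z$ finite, which gives a primitive map $V\to\mathcal O_X(D)$.

(ii) A primitive map is nonzero on $C$. $\square$

We shall combine this with $D\cdot L=D\cdot\sigma+r\,D\cdot f$. Note that the two numbers $D\cdot\sigma$ and $D\cdot f$ determine $\mathcal O_X(D)$.

### 2.2. The case $c_1=0$.

**Proposition 2.2.** *For $n\ge3$, there is a rank-3 bundle $V$ with $c_1=0$ and $c_2=n$ which is trivial on $\sigma$ and stable for every ample divisor.*

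*Proof.* Divide $n$ distinct points of $\mathbb P^1$ into three nonempty sets $Z_j$, indexed by $j\in\mathbb Z/3$, and put $n_j=\#Z_j$. Let $f_z$ be the fiber over $z$. Define $V$ by
$$0\to V\to\bigoplus_j\mathcal O_X(n_jf)\to\bigoplus_j\bigoplus_{z\in Z_j}\mathcal O_{f_z}(1)\to0, \tag{2.3}$$
where for $z\in Z_j$ we trivialize the three line bundles on $f_z$ and use the surjection
$$(w_1,w_2,w_3)\mapsto t\,w_j+s\,w_{j+1}.$$
Being an elementary transformation, $V$ is locally free. We have $c_1(V)=0$ and $\chi(V)=(n+3)-2n=3-n$, so $c_2(V)=n$.

The bundle $V$ is trivial on a general fiber. The sequence (2.3) stays exact on $\sigma$, which is transverse to the fibers. Since $s=0$ there,
$$V|_\sigma=\bigoplus_j\mathcal O(n_j)(-Z_j)\cong\mathcal O^3 .$$

A section of $V$ is a triple of binary forms $w_j$ of degrees $n_j$ such that $w_j$ and $w_{j+1}$ both vanish on $Z_j$. Each $w_j$ then has at least $n_j+n_{j-1}>n_j$ zeros. Thus $H^0(V)=0$. The dual of (2.3) is
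$$0\to\bigoplus_j\mathcal O_X(-n_jf)\to V^*\to\bigoplus_z\mathcal O_{f_z}(-1)\to0,$$
so $H^0(V^*)=0$ as well.

Let $\mathcal O_X(D)\to V$ be primitive. By Lemma 2.1 (ii), $D\cdot\sigma\le0$ and $D\cdot f\le0$. These are not both zero, as $H^0(V)=0$. Hence $D\cdot L<0$. In the same way, $D\cdot L>0$ for a primitive map $V\to\mathcal O_X(D)$. $\square$

### 2.3. The case $c_1=\sigma+f$.

Let $n\ge2$, $p=\lfloor n/2\rfloor$ and $q=n-p$. Put $G=\mathcal O(p)\oplus\mathcal O(q)$ on $\mathbb P^1$, and $N=\mathcal O_X(\sigma+(1-n)f)$. Every class $\xi$ in $W=\operatorname{Ext}^1(\pi^*G,N)$ gives a bundle
$$0\to N\to V_\xi\to\pi^*G\to0 \tag{2.4}$$
with $c_1=\sigma+f$ and $c_2=n$, of type $(1,0,0)$ on every fiber.

The bundle $\pi^*G^*\otimes N(-\sigma-\tau)$ is $\mathcal O(-1)^2$ on every fiber, so it has no cohomology. Therefore restriction to the disjoint curves $\sigma$ and $\tau$ is an isomorphism
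$$W\cong\operatorname{Ext}^1_\sigma(G,\mathcal O(1-e-n))\oplus\operatorname{Ext}^1_\tau(G,\mathcal O(1-n)). \tag{2.5}$$
In other words, we may prescribe (2.4) freely on $\sigma$ and on $\tau$. We also read off that $\dim W=(3n+2e-4)+(3n-4)=6n+2e-8$.

**Lemma 2.6.** *There is $\xi_0\in W$ such that $V=V_{\xi_0}$ satisfies $V|_\sigma\cong\mathcal O(1-e)\oplus\mathcal O^2$ and $H^0(V(-f))=0$.*

*Proof.* Let $u,v$ be homogeneous coordinates on $\mathbb P^1$. For $d\le1$, the matrix
$$\begin{pmatrix}u^{p-d}&v^p&0\\0&u^q&v^q\end{pmatrix}$$
has $u^{n-d}$ and $v^n$ among its maximal minors. So it defines an exact sequence
$$0\to\mathcal O(d-n)\to\mathcal O(d)\oplus\mathcal O^2\to G\to0$$
in which $\mathcal O(d)$ maps into the first summand of $G$. On $\sigma$, prescribe this sequence with $d=1-e$. On $\tau$, prescribe it with $d=1$ and with the roles of the two summands of $G$ exchanged.

A section of $V(-f)$ maps to a section of $G(-1)$. This image lies in the first summand by restriction to $\sigma$, and in the second by restriction to $\tau$. So it is zero, and the section lies in $H^0(N(-f))=H^0(\mathcal O_X(\sigma-nf))=0$. $\square$

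**Proposition 2.7.** *The bundle $V$ of Lemma 2.6 is stable for every ample $L$ with $1\le r_L<e+3p-1$.*

*Proof.* Since $3\mu=r+1-e$, the hypotheses give $0<\mu<p$ and $\mu<r$. We apply Lemma 2.1.

Let $\mathcal O_X(D)\to V$ be primitive. Then $D\cdot f\le1$ and $D\cdot\sigma\le1$. If $D\cdot f=1$, the map factors through $N$, so
$$D\cdot L\le c_1(N)\cdot L=3\mu-n\le3\mu-2p<\mu .$$
If $D\cdot f\le0$, then $(D\cdot\sigma,D\cdot f)\ne(1,0)$ because $H^0(V(-f))=0$. As $r\ge1$, it follows that $D\cdot L\le0<\mu$.

Let $V\to\mathcal O_X(D)$ be primitive. Then $D\cdot f\ge0$ and $D\cdot\sigma\ge\min(0,1-e)$. If $D\cdot f=0$, the map factors through $\pi^*G$, so $D\cdot L\ge p>\mu$. If $D\cdot f\ge1$, then $D\cdot L\ge\min(r,3\mu)>\mu$. $\square$

## 3. The moduli spaces.

In this section, we assemble the proofs of the theorems. We twice use a standard consequence of Zariski's main theorem: an injective morphism between smooth complex varieties of the same pure dimension is an open immersion.

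### 3.1. The space $\mathfrak M_L(3;0,c_2)$.

*Proof of Theorem A.* If $\mathfrak M$ is nonempty, then $\lfloor n/3\rfloor>0$ by Corollary 1.7, that is, $n\ge3$. The converse is Proposition 2.2. Lemma 1.1 and Theorem 1.8 give smoothness, the dimension, irreducibility and unirationality. For any two ample divisors, the bundles stable for both form an open subset of each moduli space. It is nonempty by Proposition 2.2, so the two spaces are birational. $\square$

### 3.2. The space $\mathfrak M_L(3;\sigma+f,c_2)$.

*Proof of Theorem B.* Suppose that $\mathfrak M$ is nonempty. By Lemma 1.1 and Theorem 1.8, it is smooth and irreducible of dimension $6n+2e-12$. By Corollary 1.7, $p>\mu>0$, which gives $n\ge2$ and $r<e+3p-1$. From now on we assume $n\ge2$.

Case 1: $r\ge1$. The lower bound on $r$ holds automatically. If $r<e+3p-1$, then $V_{\xi_0}\in\mathfrak M$ by Proposition 2.7. It remains to prove rationality and to describe the generic bundle.

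The algebra $R=\operatorname{End}(G)$ has dimension 4, and acts linearly on $W$ by pull-back, $\xi\mapsto\xi g$. Since $\operatorname{Hom}(N,\pi^*G)=0$, any isomorphism $V_{\xi'}\cong V_\xi$ preserves $N$ and so forces $\xi'\in\xi R$. If $\xi_0g=0$, then $g$ lifts to a map $\pi^*G\to V_{\xi_0}$. This map is zero by stability, as $p>\mu$, so $g=0$. Thus $\dim\xi_0R=4$.

Choose a linear complement $W'$ of $\xi_0R$ in $W$. Then $\dim W'=6n+2e-12=\dim\mathfrak M$. The set
$$T=\{\xi\in\xi_0+W'\mid V_\xi\text{ is }L\text{-stable and }W=\xi R\oplus W'\}$$
is open in the affine space $\xi_0+W'$, and contains $\xi_0$. The universal extension defines a morphism $T\to\mathfrak M$. If $\xi,\xi'\in T$ have the same image, then $\xi'-\xi\in\xi R\cap W'=0$. So this morphism is injective, and hence an open immersion. Therefore $\mathfrak M$ is rational, and its generic member sits in (2.4).

Case 2: $r<1$. Then $e=0$. Exchanging the factors of $X=\mathbb P^1\times\mathbb P^1$ preserves the Chern classes and replaces $r$ by $1/r$. By Case 1, $\mathfrak M$ is nonempty exactly when $1/r<3p-1$, and is then rational. In that case the image of $V_{\xi_0}$ under the exchange is stable for both $L$ and $\sigma+f$, by Proposition 2.7. So $\mathfrak M$ shares a dense open subset with $\mathfrak M_{\sigma+f}(3;\sigma+f,n)$, and its generic member again sits in (2.4). $\square$

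### 3.3. Stable rank-3 bundles on $\mathbb P^2$.

*Proof of Theorem C.* Put $\mathfrak N=\mathfrak M_H(3;aH,n)$, where $a\in\{0,1\}$ and $n\ge3-a$. As in Lemma 1.1 (i), $\mathfrak N$ is smooth of pure dimension $6n-2a-8$ if it is nonempty.

Take $e=1$, and let $\rho:X\to\mathbb P^2$ contract $\sigma$, so that $\rho^*H=\sigma+f\sim\tau$. Fix a fiber $f$. Since $\mathfrak N$ is of finite type, there is $c\ge0$ such that the splitting types of its members on the line $\rho(f)$ have all their entries in $[-c,c]$. Let $L=\tau+\epsilon f$, with $\epsilon$ rational and $0<\epsilon<1/(3c+1)$. Then $1<r<2$ and $\mu=a(1+\epsilon)/3$.

We first show that $\mathfrak N$ is nonempty. The bundle $V$ of Proposition 2.2 or 2.7 is $L$-stable and trivial on $\sigma$. A bundle trivial on the exceptional curve is the pull-back of a bundle on the blown-down surface [12], so $V=\rho^*V'$. Nonzero maps between $V'$ and line bundles pull back to nonzero maps, and $\rho^*$ multiplies slopes by $\tau\cdot L>0$. Hence $V'$ is stable.

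Now let $V'\in\mathfrak N$ be arbitrary. A primitive map $\mathcal O_X(D)\to\rho^*V'$ gives a nonzero map $\mathcal O_{\mathbb P^2}(D\cdot\tau)\to V'$ away from the point $\rho(\sigma)$, and this extends across the point. By stability, $3D\cdot\tau\le a-1$. By Lemma 2.1 (ii), $D\cdot f\le c$. So
$$D\cdot L\le\frac{a-1}3+\epsilon c<\mu .$$
In the same way, a primitive map $\rho^*V'\to\mathcal O_X(D)$ has
$$D\cdot L\ge\frac{a+1}3-\epsilon c>\mu .$$
Thus $\rho^*V'$ is $L$-stable, and we have a morphism $\rho^*:\mathfrak N\to\mathfrak M$. It is injective, because $\rho_*\rho^*V'=V'$. Both spaces are smooth of pure dimension $6n-2a-8$, so it is an open immersion. The theorem now follows from Theorems A and B. $\square$
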